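\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{notation}{Notation}

\begin{document}

\title[Freeness of the Prounipotent Differential Galois Group]{A Direct Proof that the Maximal Prounipotent Differential Galois Group is Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(F,D)$ be a differential field of characteristic zero whose constants $C$ are algebraically closed. Magid proved that the maximal prounipotent Picard--Vessiot extension of $F$ has a free prounipotent differential Galois group, of rank $\dim_C F/D(F)$. We give a short proof that identifies the extension with the function field of the free group, using two elementary lemmas on triangular systems.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a differential field $F$ of characteristic zero whose field of constants $C$ is algebraically closed, and write $D(f)$ or $f'$ for the derivative of $f$. Let $F_u$ be the field generated by the Picard--Vessiot extensions of $F$ whose groups are unipotent, and let $U\Pi(F)$ be its differential Galois group over $F$. Magid \cite[Theorem 4]{mag} proved that $U\Pi(F)$ is free prounipotent on $\dim_C F/D(F)$ generators. We prove this as Theorem \ref{T:free} below, with the same hypotheses.

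The \emph{free prounipotent group} on a set $I$ is the prounipotent group $U(I)$, with distinguished elements $\gamma_i$ ($i\in I$), that has the following universal property \cite[Definition 2.1 and Proposition 2.2]{lm}. For each unipotent algebraic group $H$, the map $\rho\mapsto(\rho(\gamma_i))_{i\in I}$ is a bijection from $\operatorname{Hom}(U(I),H)$ to the set of families in $H$ having only finitely many members different from $1$. Nothing else about free groups enters the proof.

Magid's argument trivializes torsors under prounipotent groups, solves embedding problems with kernel $\mathbb G_a$ by a cocycle computation, and concludes that $U\Pi(F)$ is projective. It then applies the theorem of Lubotzky and Magid that projective prounipotent groups are free \cite[Proposition 2.8]{lm}, and finds the rank by a separate study of the abelianization. One could instead prove that $H^2(U\Pi(F),C)$ vanishes and apply \cite[Theorem 2.9]{lm}, but that route also depends on the structure theory of prounipotent groups.

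Here we choose a decomposition $F=D(F)\oplus V$ and a $C$ basis $(x_i)_{i\in I}$ of $V$, and consider the systems $Y'=(\sum x_iN_i)Y$ with constant strictly upper triangular matrices $N_i$. Since $D(F)+V=F$, every unipotent Picard--Vessiot extension comes from such a system (Lemma \ref{L:normal}). Since $D(F)\cap V=0$, the group of such a system is generated by the $\exp N_i$ (Lemma \ref{L:group}). By the universal property, these systems are just the homomorphisms from $U(I)$ to groups of unitriangular matrices. Freeness and the rank follow together, and so does an explicit model of $F_u$. No torsor theorem, cohomology, embedding problem, Tannakian formalism or criterion for freeness is used.

Both lemmas have precedents. Lemma \ref{L:group} is essentially Kovacic's solution of the unipotent inverse problem \cite[Propositions 11 and 14]{kov}; see also \cite[\S3]{sss}, which treats triangular forms as well. Our proof of it adapts the leading coefficient argument used in \cite{ddms} for the independence of iterated integrals. Lemma \ref{L:normal} is a reduction in the sense of Kolchin and Kovacic (compare \cite{dw}). It is the analogue for fields of the description of unipotent connections on curves by constant matrices \cite[\S12]{del}, \cite[\S1]{kim}, which explains the freeness of the de Rham fundamental group of an affine curve. Related closures under integration are built from shuffle algebras in \cite[\S3]{br} and \cite{rr}. What this note contributes is the direct passage from these ideas to Magid's theorem for arbitrary $F$, with proofs of both lemmas from first principles.

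\section{Unipotent Systems}\label{S:systems}

Algebraic groups are over $C$. We write $\mathbb U_n$ for the group of upper triangular $n\times n$ matrices with ones on the diagonal. A set \emph{generates} an algebraic group if it lies in no proper closed subgroup.

A \emph{Picard--Vessiot extension} for a family of systems $Y'=AY$ over $F$ is a differential field extension that has constants $C$, contains an invertible solution matrix of each system, and is generated by the entries of these matrices. Thus $F_u$ is the Picard--Vessiot extension for the family of all systems with unipotent group. We use the following basic facts; see \cite[Chapter 1]{ps} and \cite[\S3.1]{bhhw} for the first two, and \cite[Chapter 14]{mil} for the third.

\begin{enumerate}
\item[(a)] Every family of systems has a Picard--Vessiot extension, unique up to differential $F$ isomorphism.
\item[(b)] If $K=F(Y)$ is the extension for one system, with solution matrix $Y$, then $\sigma\mapsto Y^{-1}\sigma(Y)$ identifies its differential Galois group with a closed subgroup of $\mathrm{GL}_n(C)$. The fixed field of this group is $F$. The group of a directed union of such extensions is the inverse limit of their groups.
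\item[(c)] A unipotent group $H$ is connected, and each of its matrix representations is conjugate to one with image in $\mathbb U_n$. For $h\in H$ there is a unique homomorphism $\mathbb G_a\to H$, written $t\mapsto h^t$, with $h^1=h$. In $\mathbb U_n$ it is $t\mapsto\exp(t\log h)$.
\end{enumerate}

\begin{notation}\label{N:basis}
Choose a $C$ subspace $V$ with $F=D(F)\oplus V$, and a basis $(x_i)_{i\in I}$ of $V$. Thus $|I|=\dim_C F/D(F)$. A \emph{normal system} is a system
\begin{equation}\label{E:normal}
Y'=\Bigl(\sum_{i\in I}x_iN_i\Bigr)Y
\end{equation}
in which the $N_i$ are strictly upper triangular matrices over $C$, only finitely many of them nonzero.
\end{notation}

\begin{lemma}\label{L:normal}
Every Picard--Vessiot extension $K\supseteq F$ with unipotent differential Galois group is the Picard--Vessiot extension for a normal system.
\end{lemma}

\begin{proof}
Write $K=F(Z)$ with $Z$ an invertible solution matrix, and $\sigma(Z)=Zc_\sigma$ for $\sigma$ in the Galois group. After multiplying $Z$ on the right by a constant matrix, we have $c_\sigma\in\mathbb U_n(C)$ for all $\sigma$. After permuting the rows of $Z$, Gaussian elimination gives a unique factorization $Z=LT$ with $L$ lower triangular and $T\in\mathbb U_n(K)$. From $\sigma(L)\sigma(T)=L(Tc_\sigma)$ and uniqueness we get $\sigma(L)=L$ and $\sigma(T)=Tc_\sigma$. So $L$ and $A=T'T^{-1}$ are fixed by every $\sigma$, and have entries in $F$. Hence $K=F(T)$ and $T'=AT$, with $A$ strictly upper triangular.

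It remains to move the entries of $A$ into $V$. Let $B$ be a matrix over $F$ supported on the $k$th superdiagonal. Replacing $T$ by $(1-B)T$ does not change $F(T)$, and it replaces $A$ by
\[
(A-BA-B')(1-B)^{-1}.
\]
This matrix is strictly upper triangular and agrees with $A-B'$ on the first $k$ superdiagonals. Since $F=D(F)+V$, a suitable $B$ puts the $k$th superdiagonal into $V$ and leaves the earlier ones unchanged. Do this for $k=1,\dots,n-1$ in turn.
\end{proof}

\begin{notation}\label{N:derivation}
Let $H$ be a unipotent group, and let $(h_i)_{i\in I}$ be a family in $H$ with $h_i=1$ for all but finitely many $i$. Define derivations $\partial_i$ of $C[H]$ by
\[
(\partial_i\varphi)(h)=\frac{d}{dt}\,\varphi(h_i^th)\Big|_{t=0}.
\]
Extend $D$ to the domain $F[H]=F\otimes_CC[H]$, and then to its quotient field $F(H)$, by
\begin{equation}\label{E:derivation}
D(\varphi)=\sum_{i\in I}x_i\,\partial_i\varphi\qquad(\varphi\in C[H]).
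\end{equation}
Right translations, $(g\cdot\varphi)(h)=\varphi(hg)$, commute with the $\partial_i$. So $H$ acts on $F(H)$ by differential $F$ automorphisms.
\end{notation}

\begin{lemma}\label{L:group}
Suppose that $H\le\mathbb U_n$ is generated by the $h_i$, and put $N_i=\log h_i$. Then $F(H)$ is a Picard--Vessiot extension for the normal system \eqref{E:normal}, and right translation identifies $H$ with its differential Galois group.
\end{lemma}

\begin{proof}
Let $Y=(y_{ab})$ be the matrix of coordinate functions on $H$. Then $F(H)=F(Y)$ and $\partial_iY=N_iY$, so $Y$ solves \eqref{E:normal}. We must show that the constants of $F(H)$ lie in $C$.

For $a<b$ give $y_{ab}$ the weight $b-a$. The spans of the monomials of weight at most $w$, for $w=0,1,\dots$, filter $C[H]$ by finite dimensional subspaces. Each $\partial_i$ lowers this filtration, because $N_i$ is strictly upper triangular. Hence $C[H]$ has a basis $e_0,e_1,\dots$ such that $\partial_ie_k=\sum_{m<k}c_{ikm}e_m$ with $c_{ikm}\in C$. For $r=\sum f_ke_k\in F[H]$, the coefficient of $e_m$ in $D(r)$ is
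\begin{equation}\label{E:coefficient}
f_m'+\sum_i\sum_{k>m}x_ic_{ikm}f_k.
\end{equation}

Suppose first that $r\in F[H]$ and $D(r)=0$. If $m$ were the largest index with $f_m\notin C$, then the vanishing of \eqref{E:coefficient} would give $f_m'\in D(F)\cap V=0$, a contradiction. So $r\in C[H]$. As the $x_i$ are linearly independent over $C$, \eqref{E:derivation} now gives $\partial_ir=0$ for every $i$. Thus $r(h_i^th)$ does not depend on $t$, and $r$ is invariant under left translation by each $h_i$. These elements generate $H$, so $r\in C$.

Now let $z=p/q$ be any constant of $F(H)$, with $p,q\in F[H]$. Choose the fraction so that $q=e_m+\sum_{k<m}f_ke_k$ with $m$ as small as possible. By \eqref{E:coefficient}, $D(q)$ involves only the $e_k$ with $k<m$. Since $D(p)=zD(q)$, minimality forces $D(q)=0$, and then $D(p)=0$. By the previous paragraph $p,q\in C$, so $z\in C$.

Finally, right translation by $g\in H$ sends $Y$ to $Yg$. Conversely, let $\sigma$ be any differential $F$ automorphism of $F(H)$. Both $Y$ and $\sigma(Y)$ are points of $H$ with coordinates in $F(H)$, so the constant matrix $Y^{-1}\sigma(Y)$ belongs to $H$. Thus the closed subgroup in (b) is exactly $H$.
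\end{proof}

\section{Free Galois Groups}\label{S:free}

Let $U=U(I)$, with $I$ as in Notation \ref{N:basis}. Like any prounipotent group, $U$ is the inverse limit of its unipotent algebraic quotients $\pi:U\to H$, and $C[U]$ is the directed union of the rings $C[H]$. For each quotient apply Notation \ref{N:derivation} with $h_i=\pi(\gamma_i)$. Homomorphisms respect the maps $t\mapsto h^t$, by the uniqueness in (c), so the resulting derivations are compatible. They make
\[
F(U)=\bigcup_H F(H)
\]
a differential field, on which $U$ acts by right translation.

\begin{theorem}\label{T:free}
The differential field $F(U)$ is isomorphic to $F_u$ over $F$, and right translation identifies $U$ with its differential Galois group. In particular, $U\Pi(F)$ is a free prounipotent group on $\dim_CF/D(F)$ generators.
\end{theorem}

\begin{proof}
Each quotient $\pi:U\to H$ is generated by the $\pi(\gamma_i)$. Indeed, let $H_0$ be the closed subgroup they generate. The universal property gives a homomorphism $U\to H_0$ agreeing with $\pi$ on the $\gamma_i$, and by uniqueness it is $\pi$. So $H_0=H$.

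By Lemma \ref{L:group}, each $F(H)$ is therefore a Picard--Vessiot extension of $F$ with group $H$. The restriction maps between these Galois groups are the given maps between the quotients of $U$, since all the actions are by right translation. Hence $F(U)$ has constants $C$, is generated by solution matrices of systems with unipotent group, and has differential Galois group $\varprojlim H=U$.

Now take any system over $F$ with unipotent group, and let $K$ be its Picard--Vessiot extension. By Lemma \ref{L:normal}, $K$ is also the extension for a normal system \eqref{E:normal}. The universal property gives $\rho:U\to\mathbb U_n$ with $\rho(\gamma_i)=\exp N_i$. Its image $H$ is a quotient of $U$, and by Lemma \ref{L:group}, $F(H)$ is a Picard--Vessiot extension for the same normal system. So $K\cong F(H)\subseteq F(U)$ by (a), and the original system has an invertible solution matrix over $F(U)$.

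Thus $F(U)$ is a Picard--Vessiot extension for the family of all systems with unipotent group. By (a), $F(U)\cong F_u$.
\end{proof}

\section{Projectivity and the Inverse Problem}\label{S:consequences}

Projectivity, which is the intermediate step in \cite[Theorem 3]{mag}, now comes as a consequence.

\begin{corollary}\label{C:projective}
If $\alpha:A\to B$ is a surjection of prounipotent groups, then every homomorphism $f:U\Pi(F)\to B$ lifts to $A$. If $f$ is surjective and $\alpha$ is non-split with kernel $\mathbb G_a$, then every lift is surjective.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.4]{lm}, a prounipotent group has this lifting property as soon as it has it for surjections of unipotent algebraic groups. In that case choose $a_i\in A$ above $f(\gamma_i)$, with $a_i=1$ whenever $f(\gamma_i)=1$. The homomorphism $\gamma_i\mapsto a_i$ lifts $f$.

For the second assertion, the image of a lift maps onto $B$. Its intersection with $\mathbb G_a$ is either trivial or all of $\mathbb G_a$. In the first case the image would split $\alpha$. So the image contains $\mathbb G_a$ and equals $A$.
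\end{proof}

We also recover Kovacic's answer to the unipotent inverse problem \cite{kov}.

\begin{corollary}\label{C:inverse}
A unipotent group $H$ is a differential Galois group over $F$ if and only if it is generated by at most $\dim_CF/D(F)$ elements. If this dimension is infinite, every unipotent group occurs.
\end{corollary}

\begin{proof}
If $H$ occurs, it is a quotient of $U(I)$, and so is generated by the images of the $\gamma_i$. Conversely, in any generating set of $H$ some finite subset already generates, because closed subgroups of $H$ are connected and have bounded dimension. If this subset has at most $|I|$ elements, index it by part of $I$, put the remaining $h_i$ equal to $1$, and apply Lemma \ref{L:group}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhhw} A. Bachmayr, D. Harbater, J. Hartmann and M. Wibmer, \emph{The differential Galois group of the rational function field}, arXiv:2004.05906.

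\bibitem{br} F. Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 371--489.

\bibitem{del} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, Galois Groups over $\mathbb Q$, MSRI Publ. 16, Springer, 1989, 79--297.

\bibitem{ddms} M. Deneufch\^atel, G. H. E. Duchamp, V. Hoang Ngoc Minh and A. I. Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, Algebraic Informatics, Lecture Notes in Comput. Sci. 6742, Springer, 2011, 127--139.

\bibitem{dw} T. Dreyfus and J.-A. Weil, \emph{Computing the Lie algebra of the differential Galois group: the reducible case}, arXiv:1904.07925.

\bibitem{kim} M. Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

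\bibitem{kov} J. Kovacic, \emph{The inverse problem in the Galois theory of differential fields}, Ann. of Math. (2) \textbf{89} (1969), 583--608.

\bibitem{lm} A. Lubotzky and A. R. Magid, \emph{Cohomology of unipotent and prounipotent groups}, J. Algebra \textbf{74} (1982), 76--95.

\bibitem{mag} A. R. Magid, \emph{The differential Galois group of the maximal prounipotent extension is free}, Proc. Amer. Math. Soc., doi:10.1090/proc/15740; arXiv:2001.09506.

\bibitem{mil} J. S. Milne, \emph{Algebraic Groups}, Cambridge University Press, 2017.

\bibitem{ps} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{rr} C. G. Raab and G. Regensburger, \emph{The integro-differential closure of a commutative differential ring}, arXiv:2507.07889.

\bibitem{sss} C. Sahu, M. Sei\ss{} and V. R. Srinivasan, \emph{Iterated and generalized iterated integrals}, arXiv:2504.04846.

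\end{thebibliography}

\end{document}
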